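# A Simple Deterministic Approximation for Two-dimensional Vector Multiple Knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *uniform 2-dimensional vector multiple knapsack* problem (2VMK), items with two-dimensional weights are packed in $m$ unit bins so as to maximize the packed profit. Cohen, Kulik and Shachnai (ISAAC 2023) gave a randomized $(1-\frac{\ln 2}{2}-\varepsilon)\approx 0.653$-approximation. We give a short, self-contained proof of a stronger result: 2VMK has a deterministic $(\frac23-\varepsilon)$-approximation.

The algorithm returns the better of two solutions. One fills the bins greedily, and the other comes from rounding and enumeration. We show that the first loses at most half of what the second earns. The proof uses no configuration-LP, no concentration bound and no approximation scheme for Multiple Knapsack.

## 1 Introduction

Knapsack problems with many bins and several resources model tasks such as placing virtual machines on hosts with limited processing power and memory. We consider identical bins and two resources.

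An instance of 2VMK consists of a set $I$ of $n$ items, weights $w=(w_1,w_2):I\to[0,1]^2$, profits $p:I\to\mathbb R_{\ge0}$, and a number of bins $m$. We write $f(S)=\sum_{i\in S}f(i)$ and compare vectors coordinatewise. A *configuration* is a set $C\subseteq I$ with $w(C)\le(1,1)$. A *packing* is a family of disjoint configurations, called its *bins*, and a *solution* is a packing with at most $m$ bins. The goal is to maximize the total profit of the packed items. The optimal profit is denoted by $\mathrm{OPT}$.

The best guarantee we know of is the main result of [5].

**Theorem 1.1** (Cohen, Kulik and Shachnai). *For each fixed $\varepsilon>0$, 2VMK admits a randomized polynomial-time $(1-\frac{\ln2}{2}-\varepsilon)$-approximation.*

We prove the following.

**Theorem 1.2.** *For each fixed $\varepsilon>0$, 2VMK admits a deterministic polynomial-time $(\frac23-\varepsilon)$-approximation.*

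Since $\frac23>1-\frac{\ln 2}{2}$, this implies Theorem 1.1. The only algorithmic facts we take for granted are that explicitly given linear programs and maximum-weight bipartite matching can be solved in polynomial time.

### 1.1 Prior Work

Frieze and Clarke [8] gave a polynomial-time approximation scheme (PTAS) for a single bin, and Chekuri and Khanna [3] gave one for a single dimension (Multiple Knapsack). For 2VMK there is no PTAS unless P = NP [5]. The ratio $1-\frac1e-\varepsilon$ follows from the work of Fleischer et al. [7] on separable assignment.

The algorithm of [5] fills about $m\ln 2$ bins by sampling from an approximate solution of a configuration-LP. It fills the other bins with a PTAS for Multiple Knapsack. Its analysis uses the subset-obliviousness of Bin Packing, an auxiliary linear program, a concentration inequality for self-bounding functions, and a reduction to instances in which every configuration has small profit. We need none of these. Like [5], we treat a bounded number of bins separately.

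Our ingredients have the following origins.

- Bansal, Eliáš and Khan [2] showed, for vector bin packing, that bins with spare room in all dimensions but one can be rounded to constantly many types. Section 3.2 adapts their rounding, which uses the linear grouping of Fernandez de la Vega and Lueker [6]. They handle tight two-item bins by matching techniques, which we avoid.
- Kulik, Mnich and Shachnai [9] use the fact that a two-dimensional bin becomes easy once it loses a large item.
- Badanidiyuru, Kleinberg and Lee [1] proved that the greedy algorithm for maximum coverage has ratio $1-(1-1/k)^k$ when all sets have size at most $k$. Section 3.1 proves a weighted, set-by-set form of this bound, using prices in the style of Chvátal [4].

Our contribution is to play the greedy bound and the rounding bound against each other, bin by bin.

### 1.2 Technical Overview

Ignore tiny items and $\varepsilon$-terms, and consider a bin $C$ of an optimal solution that holds $k$ items.

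Deleting the least profitable item of $C$ keeps a profit of at least $(1-\frac1k)p(C)$ and leaves spare room in one dimension. Bins with spare room can be optimized by rounding and enumeration. This gives a solution of profit at least
$$\Phi=\sum_C\Big(1-\frac1{|C|}\Big)p(C),$$
which is good when the optimal bins hold many items.

The greedy algorithm is good when they hold few. Its loss on $C$ is at most $(1-\frac1k)^kp(C)\le\frac12(1-\frac1k)p(C)$, so it earns at least $\mathrm{OPT}-\Phi/2$. Whatever the value of $\Phi$,
$$\max\{\Phi,\ \mathrm{OPT}-\Phi/2\}\ge\tfrac23\,\mathrm{OPT}.$$

### 1.3 Organization

Section 2 sets up the tools, Section 3 proves Theorem 1.2, and Section 4 has some closing remarks. Two standard lemmas are proved in Appendix A.

## 2 Preliminaries

We may assume that all profits are positive. We may also assume $m\le n$, since otherwise every item gets its own bin. Fix $\delta\le\min\{\frac18,\frac{\varepsilon}{11}\}$ such that $1/\delta$ is a positive multiple of $4$. A packing with at most $(1+\gamma)m$ bins can be *trimmed* to a solution by keeping its $m$ most profitable bins. This retains at least a $\frac1{1+\gamma}$ fraction of its profit.

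### 2.1 Restriction to Many Bins

The first lemma is the usual rounding of an LP vertex. The second follows from it as in [8].

**Lemma 2.1.** *Given a set $J$ of items and $q$ bins with capacities in $\mathbb R^2_{\ge0}$, one can find in polynomial time a feasible assignment of a set $A\subseteq J$ to the bins, and a set $F\subseteq J\setminus A$ with $|F|\le 2q$, such that $p(A)+p(F)$ is at least the profit of every feasible assignment.*

**Lemma 2.2.** *For every fixed $m$, 2VMK has a deterministic polynomial-time $(1-\delta)$-approximation.*

By Lemma 2.2, we assume from now on that $m\ge\delta^{-3}$.

### 2.2 Bins with Slack

An item $i$ is *small* if $w(i)\le(\delta,\delta)$, and *large* otherwise. A large item has $w_1(i)+w_2(i)>\delta$, so a bin holds fewer than $2/\delta$ large items. A bin $C$ has *slack* if $w_j(C)\le1-\delta$ for at least one $j\in\{1,2\}$. Deleting a large item from any bin gives it slack.

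**Lemma 2.3.** *The items of an optimal solution have a packing $\mathcal P$ with at most $(1+5\delta)m$ bins, each of which has slack or holds only large items.*

*Proof.* From each optimal bin, remove small items one at a time until the bin has slack or has no small item left. Just before its last removal, the bin weighed more than $1-\delta$ in both dimensions. Hence the set removed from it weighs at most $(2\delta,2\delta)$. Place the removed sets, $1/(4\delta)$ at a time, in at most $\lceil4\delta m\rceil\le5\delta m$ new bins. Each new bin weighs at most $(\frac12,\frac12)$, so it has slack. ∎

Fix such a packing $\mathcal P$, with no empty bins, and define
$$\Phi=\sum_{C\in\mathcal P}\Big(1-\frac1{|C|}\Big)p(C).$$

### 2.3 Templates

A *slot* is a space reserved for one large item. It has a size $s\in[0,1]^2$, and item $i$ *fits* it if $w(i)\le s$. A *template* is a multiset of at most $(1+6\delta)m$ bins containing slots, such that:

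1. each bin has at most $2/\delta$ slots, of total size at most $(1,1)$;
2. at most $4/\delta^4$ different slot sizes occur;
3. each coordinate of a slot size is a multiple of $\delta^2/2$ or a coordinate of some item's weight.

The capacity of a bin that is not taken by slots is its *free space*.

All templates can be listed in polynomial time. There are polynomially many ways to choose the constantly many slot sizes. Given the sizes, there are constantly many kinds of bins, and it remains to choose how many bins of each kind to use.

## 3 The Approximation Algorithm

> **Algorithm 1.** *Input:* a 2VMK instance with $m\ge\delta^{-3}$.
>
> 1. **Greedy solution.** For $t=1,\dots,m$, apply Lemma 2.2 with one bin to the items outside $B_1\cup\dots\cup B_{t-1}$, and let $B_t$ be the resulting configuration.
> 2. **Template solution.** For every template, do the following, and keep the best solution found.
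>    - (a) Compute a maximum-profit matching of large items to slots that they fit.
>    - (b) Apply Lemma 2.1 to the small items and the free spaces. Pack $A$ as assigned, and pack $F$ in new bins, $1/\delta$ items at a time.
>    - (c) Trim the packing to $m$ bins.
> 3. Return the better of the two solutions.

The algorithm is deterministic and runs in polynomial time. Let $G$ be the profit of the greedy solution and $R$ the profit of the template solution. The next two lemmas are proved in Sections 3.1 and 3.2.

**Lemma 3.1.** $\mathrm{OPT}\le\frac{1+5\delta}{1-\delta}\,G+\frac12\Phi$.

**Lemma 3.2.** $\Phi\le(1+5\delta)(1+11\delta)\,R$.

*Proof of Theorem 1.2.* Since $\frac1{1-\delta}\le1+11\delta$, the two lemmas give
$$\mathrm{OPT}\le(1+5\delta)(1+11\delta)\Big(G+\frac R2\Big)\le\frac32(1+5\delta)(1+11\delta)\max\{G,R\}.$$
Thus $\max\{G,R\}\ge\frac23(1-16\delta)\,\mathrm{OPT}\ge(\frac23-\varepsilon)\,\mathrm{OPT}$. ∎

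### 3.1 Profit of the Greedy Solution

Let $\lambda=\min_t p(B_t)$ and $\Lambda=\lambda/(1-\delta)$. If $\lambda=0$, then the greedy algorithm has packed every item, and Lemma 3.1 is trivial. So assume $\lambda>0$, and give each item a *price*
$$y(i)=\begin{cases}\lambda\,p(i)/p(B_t)&\text{if } i\in B_t,\\ p(i)&\text{if $i$ is in no greedy bin.}\end{cases}$$
Then $y(i)\le p(i)$ for all $i$, and every greedy bin has total price $\lambda$. Hence
$$p(S)-y(S)\le p(I)-y(I)=G-m\lambda\qquad\text{for every }S\subseteq I.\tag{1}$$

**Claim 3.3.** *Every configuration $C$ with $k\ge1$ items satisfies $y(C)\le\Lambda+\frac12(1-\frac1k)\,p(C)$.*

*Proof.* Number the items of $C$ as $1,\dots,k$ in the order in which the greedy algorithm packs them, with unpacked items last and ties broken arbitrarily. Let $r_j=p(j)+\dots+p(k)$.

If $j\in B_t$, then the configuration $\{j,\dots,k\}$ was available in step $t$, so $p(B_t)\ge(1-\delta)r_j$. If $j$ is unpacked, then this configuration was available in every step, so $\lambda\ge(1-\delta)r_j$. In both cases $y(j)\le p(j)\min\{1,\Lambda/r_j\}$. Therefore $y(C)-\Lambda\le f(\Lambda)$, where
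$$f(x)=\sum_{j=1}^kp(j)\min\Big\{1,\frac x{r_j}\Big\}-x\qquad(x\ge0).$$

The function $f$ is piecewise linear with breakpoints $r_1,\dots,r_k$. It vanishes at $0$ and at $r_1$, and it decreases beyond $r_1$. So its maximum is attained at some $r_h$. With $q_j=r_{j+1}/r_j$ we have
$$f(r_h)=r_h\sum_{j<h}\frac{p(j)}{r_j}=p(C)\cdot q_1\cdots q_{h-1}\cdot\sum_{j<h}(1-q_j).$$
The $h$ nonnegative numbers $q_1,\dots,q_{h-1}$ and $\sum_{j<h}(1-q_j)$ add up to $h-1$. The AM–GM inequality gives
$$y(C)-\Lambda\le\Big(1-\frac1h\Big)^hp(C).\tag{2}$$

For $h\ge2$, Bernoulli's inequality gives $(1+\frac1{h-1})^{h-1}\ge2$, that is, $(1-\frac1h)^{h-1}\le\frac12$. So $(1-\frac1h)^h\le\frac12(1-\frac1h)\le\frac12(1-\frac1k)$, which also holds for $h=1$. ∎

*Proof of Lemma 3.1.* Apply (1) to the set of items in $\mathcal P$, and sum Claim 3.3 over the bins of $\mathcal P$:
$$\mathrm{OPT}\le G-m\lambda+(1+5\delta)m\Lambda+\frac\Phi2=G+\Big(\frac{1+5\delta}{1-\delta}-1\Big)m\lambda+\frac\Phi2.$$
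The lemma follows because $m\lambda\le G$. ∎

### 3.2 Profit of the Template Solution

**Claim 3.4.** *Let $\mathcal S$ be a solution all of whose bins have slack. Then there is a template in which the large items of $\mathcal S$ can be matched to slots that they fit, and the small items of $\mathcal S$ can be assigned to the free spaces.*

*Proof.* In each bin of $\mathcal S$, choose a dimension $j$ in which the bin weighs at most $1-\delta$. Round the $j$th coordinate of each large item in the bin up to a multiple of $\delta^2/2$. This adds less than $\frac2\delta\cdot\frac{\delta^2}2=\delta$, so the bin remains feasible and the rounded coordinates are below $1$. Classify the large items of $\mathcal S$ by the pair ($j$, rounded coordinate). There are at most $4/\delta^2$ classes.

Consider a class of $N$ items. Their rounded weights agree in one coordinate, so they can be ordered as $v_1\ge\dots\ge v_N$. Cut this list into at most $1/\delta^2$ consecutive blocks of $g=\lceil\delta^2N\rceil$ items, the last block possibly shorter. Give each item a slot as follows.

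- An item $a\le g$ gets a slot of size $(1,1)$ in a new bin.
- An item $a>g$ gets a slot whose size $s$ is the first vector of its block. This slot takes the place of item $a-g$ in that item's bin.

In the second case $v_a\le s\le v_{a-g}$. So item $a$ fits its slot, and the slot is no larger than the rounded item it replaces. Thus each original bin has fewer than $2/\delta$ slots, and its free space still accommodates its small items.

Since $\mathcal S$ has at most $2m/\delta$ large items, the number of new bins over all classes is at most
$$\delta^2\cdot\frac{2m}\delta+\frac4{\delta^2}\le6\delta m.$$
Each class contributes at most $1/\delta^2-1$ slot sizes besides $(1,1)$, so at most $4/\delta^4$ sizes occur. Their coordinates have the required form. Hence the slots form a template. ∎

*Proof of Lemma 3.2.* From each bin $C\in\mathcal P$ without slack, delete a least profitable item. This item is large and has profit at most $p(C)/|C|$. Now all bins have slack, and their total profit is at least $\Phi$. Trimming gives a solution $\mathcal S$ of profit at least $\Phi/(1+5\delta)$ whose bins all have slack.

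Consider Step 2 on the template that Claim 3.4 provides for $\mathcal S$, and let $q\le(1+6\delta)m$ be its number of bins. Step (a) packs at least the profit of the large items of $\mathcal S$. Step (b) packs at least the profit of its small items. The at most $2q$ items of $F$ need at most $\lceil2\delta q\rceil\le5\delta m$ new bins. The packing therefore has at most $(1+11\delta)m$ bins, and trimming it leaves a profit of at least $\Phi/\big((1+5\delta)(1+11\delta)\big)$. ∎

## 4 Concluding Remarks

We chose the ratio $\frac23$ for the brevity of its proof, and Algorithm 1 in fact achieves $0.69-O(\delta)$. To see this, keep the bound (2), which increases with $h$, and average the two solutions with weights $\frac45$ and $\frac15$. Up to $O(\delta)$ terms, a bin of $\mathcal P$ with $k$ items then loses at most the fraction
$$\tfrac45\big(1-\tfrac1k\big)^k+\tfrac1{5k}\le0.31$$
of its profit. For $k\le3$ the inequality is a direct check. For $k\ge4$ the left side is at most $\frac45e^{-1-x/2}+\frac x5$ with $x=1/k$. This function is convex, and it is below $0.31$ at $x=0$ and at $x=\frac14$.

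The greedy analysis does not depend on the dimension, but Claim 3.4 does. Slack in one of two dimensions leaves a single unrounded coordinate, so each class is totally ordered. In three or more dimensions one deletion no longer ensures this, and our argument does not give a ratio above $1-\frac1e$.

## A Omitted Proofs

*Proof of Lemma 2.1.* Let $c_1,\dots,c_q$ be the capacities. Take variables $x_{ib}\ge0$ for $i\in J$ and $0\le b\le q$, where $b=0$ means that the item is left out. Maximize $\sum_{i}\sum_{b\ge1}p(i)x_{ib}$ subject to
$$\sum_{b=0}^qx_{ib}=1\quad(i\in J),\qquad\sum_{i\in J}x_{ib}\,w(i)\le c_b\quad(1\le b\le q).$$
There are $|J|+2q$ constraints besides nonnegativity, so an optimal vertex has at most $|J|+2q$ positive entries. Every item has at least one. Hence the set $F$ of items with two or more has size at most $2q$. Every other item is assigned wholly to one $b$; let $A$ consist of those with $b\ge1$. The LP value is at most $p(A)+p(F)$, and it is at least the profit of every feasible assignment. ∎

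*Proof of Lemma 2.2.* Let $h=2m/\delta$. Try every nonempty set $H$ of at most $h$ items and every packing of $H$ in the $m$ bins. For each, apply Lemma 2.1 to the remaining capacities and to the items outside $H$ of profit at most $\min_{i\in H}p(i)$. Add $A$ to the packing and discard $F$. Return the best solution found. For fixed $m$ this takes polynomial time.

If an optimal solution has at most $h$ items, it is among the packings tried. Otherwise, consider the trial in which $H$ consists of its $h$ most profitable items, placed as in that solution. Its other items form a feasible assignment, so $p(H)+p(A)+p(F)\ge\mathrm{OPT}$. Finally, $p(F)\le2m\cdot\mathrm{OPT}/h=\delta\cdot\mathrm{OPT}$. ∎
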